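\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{a4wide,amssymb,mathrsfs,dsfont,upgreek}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cst}{\ensuremath{\mathrm{C}^*}}
\newcommand{\tens}{\otimes}
\newcommand{\I}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sE}{\mathsf{E}}

\DeclareMathOperator{\B}{B}
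\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}

\begin{document}

\title[A classical quotient by the maximal Kac subgroup]{A compact quantum group whose quotient by the maximal Kac subgroup is a Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a coamenable compact matrix quantum group $\GG$, not of Kac type, whose quotient $\KK\backslash\GG$ by the maximal quantum subgroup of Kac type is a classical Cantor set. This gives negative answers to two problems of Tomatsu on representations of $\C(\KK\backslash\GG)$, and shows that the Poisson boundary of the dual of a coamenable compact quantum group can be non-trivial and commutative. The quantum group comes from a fiber functor on a tensor category attached to a totally disconnected group. We also prove that the counit is the only character of $\C(\KK\backslash\GG)$ whenever the irreducible representations of $\KK$ have bounded dimension.
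\end{abstract}

\maketitle

\section{Introduction}

Every compact quantum group $\GG$ has a largest closed quantum subgroup of Kac type (\cite[Appendix A]{So}, \cite[Definition 4.6]{To1}), which we denote by $\KK$. When $\GG$ is the $q$-deformation $G_q$ of a compact semisimple Lie group, $0<q<1$, the subgroup $\KK$ is the maximal torus and $\KK\backslash\GG$ is the quantum flag manifold. For a general coamenable $\GG$ this quotient still plays the role of a flag manifold: it is the Poisson boundary of the dual of $\GG$ (\cite{Iz,INT,To1,NY}) and the Furstenberg--Hamana boundary of the Drinfeld double (\cite[Proposition 3.14]{HHN}).

The irreducible representations of quantum flag manifolds were classified by Stokman and Dijkhuizen \cite{SD}. With the aim of extending their result, Tomatsu posed the following two problems (\cite[Problems 6.1 and 6.2]{To2}).
\begin{itemize}
\item Are the irreducible representations of $\C(\KK\backslash\GG)$ precisely the restrictions of the irreducible representations of $\C(\GG)$?
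\item Is the counit the only character of $\C(\KK\backslash\GG)$?
\end{itemize}
As he observed, a positive answer to the first question implies a positive answer to the second. The latter asks whether $\KK\backslash\GG$ has just one classical point. We show that both answers are negative, even for coamenable compact matrix quantum groups. In our example \emph{all} points are classical: $\KK\backslash\GG$ is the boundary of a regular tree. On the other hand, we prove that the second question has a positive answer if the irreducible representations of $\KK$ have bounded dimension.

The example is obtained by Tannaka--Krein duality from the tensor category of a totally disconnected group with a compact open subgroup. Such categories were studied by Arano and Vaes \cite{AV}, and quantum groups related to them appear in \cite{VV}. Our fiber functor is an infinite analog of those described by Ostrik \cite{Os} for finite groups, which come from a transitive subgroup together with a $2$-cocycle that is non-degenerate on a point stabilizer. The main task is to find a transitive subgroup whose point stabilizer carries such a structure and also acts trivially on the tree, so that the boundary is left undeformed. For this we enlarge the automorphism group of the tree to a locally compact wreath product (cf.~\cite{Co}) and use an affine action on labelings of the tree. This step is related to the use of bijective $1$-cocycles by Etingof and Gelaki \cite{EG}.

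Our reference for compact quantum groups and tensor categories is the book \cite{NT}. We will need the operators $\uprho_U$ (\cite[Section 1.4]{NT}), the intrinsic dimension in a rigid \cst-tensor category (\cite[Section 2.2]{NT}) and Woronowicz's Tannaka--Krein theorem (\cite[Theorem 2.3.2]{NT}). The last of these says that a rigid \cst-tensor category with simple unit, equipped with a unitary fiber functor, is the representation category of a compact quantum group with its forgetful functor.

Section \ref{notation} fixes notation and records a criterion for coamenability. In Section \ref{groups} we define three groups acting transitively on one countable set, and in Section \ref{functor} we use the smallest of them to build the fiber functor. The main result, Theorem \ref{mainThm}, is proved in Section \ref{mainSect}, where we also derive its consequences. The appendix contains the positive result mentioned above.

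\section{Notation}\label{notation}

For a compact quantum group $\GG$ we write $\Pol(\GG)$ for its Hopf $*$-algebra, with antipode $S$ and counit $\eps$, and $\C(\GG)$ for the reduced \cst-algebra. Thus $\GG$ is \emph{coamenable} if $\eps$ extends to a character of $\C(\GG)$. Representations $U\in\B(\cH_U)\tens\Pol(\GG)$ of $\GG$ are always unitary and finite dimensional. The positive invertible operators $\uprho_U$ satisfy
\begin{equation}\label{rho}
(\id\tens S^2)U=(\uprho_U\tens\I)U(\uprho_U^{-1}\tens\I),\qquad
\uprho_{U\tens V}=\uprho_U\tens\uprho_V,\qquad
\Tr\uprho_U=\Tr\uprho_U^{-1}.
\end{equation}
The number $\Tr\uprho_U$ is the quantum dimension of $U$, and it equals the intrinsic dimension of $U$ in $\Rep\GG$. The quantum group is of Kac type if $S^2=\id$, equivalently if $\uprho_U=\I$ for all $U$.

A closed quantum subgroup $\LL$ of $\GG$ is given by a surjective Hopf $*$-homomorphism $r\colon\Pol(\GG)\to\Pol(\LL)$. We denote by $\Mor_\LL(U,V)$ the intertwiners between the restrictions of $U$ and $V$ to $\LL$. The $*$-algebra
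\[
\Pol(\LL\backslash\GG)=\bigl\{a\in\Pol(\GG)\bigm|(r\tens\id)\Delta(a)=\I\tens a\bigr\}
\]
is spanned by the matrix elements $(\langle\zeta|\cdot|\eta\rangle\tens\id)U$, where $U$ is irreducible, $\zeta$ is $\LL$-invariant and $\eta$ is arbitrary. Its closure in $\C(\GG)$ is $\C(\LL\backslash\GG)$. The first formula in \eqref{rho} shows that
\begin{equation}\label{kac}
\LL\text{ is of Kac type}\quad\Longleftrightarrow\quad\uprho_U\in\End_\LL(U)\text{ for all representations $U$ of }\GG.
\end{equation}
The maximal Kac subgroup $\KK$ is obtained by dividing $\Pol(\GG)$ by the ideal generated by the range of $S^2-\id$.

The following lemma is a form of a known principle (cf.~\cite[Section 3]{KKSV}).

\begin{lemma}\label{coam}
Let $\LL$ be a coamenable closed quantum subgroup of $\GG$. If $\Pol(\LL\backslash\GG)$ is a union of finite dimensional $*$-subalgebras, then $\GG$ is coamenable.
\end{lemma}

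\begin{proof}
Let $h_\LL$ be the Haar state of $\LL$. The map $\Phi=\bigl((h_\LL\circ r)\tens\id\bigr)\Delta$ is convolution by a state, so it is contractive for the reduced norm. Its range is $\Pol(\LL\backslash\GG)$, on which $\eps$ is contractive because finite dimensional $*$-subalgebras of $\C(\GG)$ are \cst-algebras. Hence $h_\LL\circ r=\eps\circ\Phi$ extends to a state on $\C(\GG)$. Its GNS representation extends $r$ to a $*$-homomorphism $\C(\GG)\to\C(\LL)$, and we compose this with the counit of $\LL$.
\end{proof}

\section{Lamp configurations on a tree}\label{groups}

Let $\cT$ be the $5$-regular tree and let $\sE$ be the set of its oriented edges. The source of $e\in\sE$ is $s(e)$ and the reversed edge is $\bar e$. For a vertex $v$ let $\sE_v\subset\sE$ consist of all edges of the tree which point away from $v$. The sets $\sE_v$ and $\sE_w$ differ only along the geodesic from $v$ to $w$.

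Fix a vertex $o$ and an end $\xi\in\partial\cT$. We write $\Aut_o$, $\Aut_\xi$ and $\Aut_{o,\xi}$ for the corresponding stabilizers in $\Aut(\cT)$. Let $o=o_0,o_1,o_2,\dotsc$ be the ray from $o$ to $\xi$, and for $n\geq1$ let $f_n$ be the edge from $o_n$ to $o_{n-1}$. Finally let $Y\subset\sE$ be the set of edges pointing away from $\xi$. Each vertex is the source of four edges of $Y$, and
\begin{equation}\label{ray}
Y\setminus\sE_o=\{f_n\mid n\geq1\},\qquad\sE_o\setminus Y=\{\bar f_n\mid n\geq1\}.
\end{equation}

Put $A=\ZZ_2\times\ZZ_2$. Let $R$ be the group of all functions $a\colon\sE\to A$ which vanish at all but finitely many edges outside $\sE_o$. We topologize it so that $A^{\sE_o}$ is a compact open subgroup. The group $\Aut(\cT)$ acts continuously on $R$ by $(ga)(e)=a(g^{-1}e)$, so we have totally disconnected locally compact groups
\[
H=R\rtimes\Aut(\cT),\qquad B=R\rtimes\Aut_\xi.
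\]
Let $I$ be the countable set of pairs $(v,x)$, where $v$ is a vertex and $x\colon\sE\setminus\sE_v\to A$ is finitely supported. The group $H$ acts on $I$ by
\[
(a,g)(v,x)=\bigl(gv,\;a|_{\sE\setminus\sE_{gv}}+gx\bigr).
\]
Since $\Aut_\xi$ is transitive on vertices, both $B$ and $H$ are transitive on $I$. The stabilizers of the point $i_0=(o,0)$ are the compact open subgroups
\[
H_0=A^{\sE_o}\rtimes\Aut_o\subset H,\qquad B_0=A^{\sE_o}\rtimes\Aut_{o,\xi}\subset B.
\]

\begin{proposition}\label{propP}
There is a subgroup $P\subset B$ which acts transitively on $I$ and in which the stabilizer of $i_0$ is $P_0=A^{\sE_o\cap Y}$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of maps $\ell\colon Y\to A$ which are bijective on the four edges of $Y$ with any given source. Define an $\Aut_\xi$-equivariant homomorphism $\Sigma\colon R\to A^Y$ by
\[
(\Sigma a)(f)=\sum_{e\in Y,\;s(e)=s(f)}a(\bar e).
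\]
As $(\Sigma a)(f)$ depends only on $s(f)$, the formula $(a,g)\ell=\Sigma a+g\ell$ defines an action of $B$ on $\Omega$. We claim that $B_0$ is transitive on $\Omega$ and that every point has stabilizer $A^{\sE_o\cap Y}$ in $B_0$.

Call the sequence $\bigl(\ell(f_n)\bigr)_{n\geq1}$ the \emph{spine} of $\ell$. The group $\Aut_{o,\xi}$ fixes each $f_n$, so it preserves spines. It acts simply transitively on the labelings with a given spine. Indeed, every vertex is reached from some $o_n$ by a path in $Y$, and such a path is determined by its sequence of labels. An element $g\in\Aut_{o,\xi}$ with $g\ell=\ell'$ must send the path from $o_n$ with given $\ell$-labels to the path from $o_n$ with the same $\ell'$-labels. If $\ell$ and $\ell'$ have the same spine, then this rule is independent of $n$ and defines such a $g$.

By \eqref{ray}, an element $a\in A^{\sE_o}$ adds the sequence $\bigl(a(\bar f_n)\bigr)_{n\geq1}$ to the spine. This sequence is arbitrary, so $B_0$ is transitive. If $(a,g)\in B_0$ fixes $\ell$, then $a(\bar f_n)=0$ for all $n$, that is $a\in A^{\sE_o\cap Y}$. For such $a$ we have $\Sigma a=0$, so $g\ell=\ell$ and $g$ is the identity. This proves the claim.

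Let $P$ be the stabilizer in $B$ of some $\ell_0\in\Omega$. Then $P\cap B_0=A^{\sE_o\cap Y}$. For $b\in B$ choose $c\in B_0$ with $c\ell_0=b^{-1}\ell_0$. Then $bc\in P$ and $bc\,i_0=b\,i_0$, so $P$ is transitive on $I$.
\end{proof}

\section{A fiber functor}\label{functor}

\subsection*{Equivariant bundles}

Let $Q$ be one of the groups $H$ and $B$. We use the following model of the category considered in \cite{AV}. An object of $\cC(Q)$ is a family $E=(E_{ij})_{i,j\in I}$ of finite dimensional Hilbert spaces with an action of $Q$ by unitaries $g\colon E_{ij}\to E_{gi,gj}$. We require that $E$ be supported on finitely many $Q$-orbits in $I\times I$, and that the stabilizer of $(i,j)$ act continuously on $E_{ij}$. Morphisms are equivariant families of linear maps.

Point stabilizers are compact and open, so each row and each column of $E$ has finitely many non-zero entries. The tensor product is
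\[
(E\tens E')_{ik}=\bigoplus_{j\in I}E_{ij}\tens E'_{jk}.
\]
The unit $\I$ is the trivial line bundle on the diagonal, and it is simple because $Q$ is transitive. The conjugate of $E$ is given by $\overline{E}_{ij}=\overline{E_{ji}}$. The conjugate equations are solved by the morphisms $\I\to E\tens\overline{E}$ and $\I\to\overline{E}\tens E$ with components
\begin{equation}\label{conj}
\sum_j\sum_{\zeta}\zeta\tens\bar\zeta\in(E\tens\overline{E})_{ii},\qquad
\sum_i\sum_{\zeta}\bar\zeta\tens\zeta\in(\overline{E}\tens E)_{jj},
\end{equation}
where $\zeta$ runs over an orthonormal basis of $E_{ij}$. Thus $\cC(Q)$ is a rigid \cst-tensor category, and restriction of the action is a unitary tensor functor $\cC(H)\to\cC(B)$.

The objects of $\cC(H)$ supported on the diagonal form a copy of $\Rep H_0$, by means of $E\mapsto E_{i_0i_0}$. Since $\Aut_o$ is a quotient of $H_0$, we can regard $\Rep\Aut_o$ as a full tensor subcategory of $\cC(H)$.

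\subsection*{A module category with one irreducible object}

The group $A$ acts on $M_2(\CC)$ by conjugation with the Pauli matrices. Each character of $A$ occurs in this action exactly once, on the span of a unitary. Let
\[
D=\bigotimes_{f\in Y}M_2(\CC)
\]
be the corresponding UHF algebra. Define an action $\alpha$ of $B$ on $D$ as follows: $\Aut_\xi$ permutes the tensor factors, and $a\in R$ acts on the factor with index $f$ through $a(f)$.

Let $z_n\in D$ be the matrix unit $e_{11}$ in the factor with index $f_n$. We call a unital representation $\pi$ of $D$ \emph{tame} if the projections
\[
\bigwedge_{n\geq N}\pi(z_n)
\]
increase to $\I$ as $N\to\infty$. For $b=(a,g)\in B$ there is $k\in\ZZ$ such that $gf_n=f_{n+k}$ for large $n$, and also $a(f_n)=0$ for large $n$. Hence $\alpha_b(z_n)=z_{n+k}$ for large $n$, so $\pi\circ\alpha_b$ is tame whenever $\pi$ is.

Let $\cM$ be the following category. An object is a family of Hilbert spaces $\cL=(\cL_i)_{i\in I}$ equipped with
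\begin{itemize}
\item an action of $P$ by unitaries $g\colon\cL_i\to\cL_{gi}$ such that the stabilizer of $i$ acts strongly continuously on $\cL_i$,
\item tame representations $\pi_i$ of $D$ on $\cL_i$ such that $g\,\pi_i(d)\,g^{-1}=\pi_{gi}(\alpha_g(d))$ for $g\in P$ and $d\in D$.
\end{itemize}
Morphisms are families of bounded operators intertwining both structures.

\begin{proposition}\label{propM}
The category $\cM$ has an object $\cL^\circ$ with $\End(\cL^\circ)=\CC$ such that every object is a direct sum of copies of $\cL^\circ$.
\end{proposition}

\begin{proof}
By Proposition \ref{propP} and the invariance of tameness, $\cL\mapsto\cL_{i_0}$ is an equivalence of $\cM$ with the category of tame covariant representations of $(D,P_0)$. Write $D=D'\tens D''$, where $D'$ consists of the factors indexed by $\sE_o\cap Y$ and $D''$ of those indexed by the edges $f_n$. The compact abelian group $P_0=A^{\sE_o\cap Y}$ acts trivially on $D''$. In $D'$ the spectral subspace of each character of $P_0$ is spanned by one unitary, namely a finite tensor product of Pauli matrices. In particular, averaging over $P_0$ on $D'$ gives the trace $\tau$. Let $\varphi$ be the product state on $D''$ with $\varphi(z_n)=1$ for all $n$.

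Consider a tame covariant representation $\pi$ on a Hilbert space $\cH$. Let $\cH_0$ be the space of vectors fixed by $P_0$ and by all $\pi(z_n)$. We claim that $\cH_0$ is cyclic for $\pi(D)$. The spectral subspaces of $P_0$ span $\cH$, and each is the image of the space $\cH^{P_0}$ of invariant vectors under a unitary from $\pi(D')$. The space $\cH^{P_0}$ is $\pi(D'')$-invariant. By tameness, its vectors which are fixed by $\pi(z_n)$ for all $n$ beyond some $N$ are dense in it. Such vectors are obtained from $\cH_0$ by applying the first $N$ tensor factors of $D''$. This proves the claim.

For $\zeta,\eta\in\cH_0$, $d'\in D'$ and $d''\in D''$ we have
\[
\bigl\langle\zeta\bigm|\pi(d'\tens d'')\eta\bigr\rangle=\tau(d')\,\bigl\langle\zeta\bigm|\pi(\I\tens d'')\eta\bigr\rangle=\tau(d')\varphi(d'')\langle\zeta|\eta\rangle.
\]
Therefore $\cH$ is a direct sum of $\dim\cH_0$ copies of the covariant GNS representation of the invariant state $\tau\tens\varphi$. This representation is tame. Its space $\cH_0$ is spanned by the cyclic vector, so its only endomorphisms are scalars.
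\end{proof}

\subsection*{The functor}

For $E\in\cC(B)$ and $\cL\in\cM$ put
\[
(E\tens\cL)_i=\bigoplus_{j\in I}E_{ij}\tens\cL_j,
\]
with the diagonal action of $P$ and with $D$ acting on the second factors. The sum is finite, and $E\tens\cL$ is again an object of $\cM$. We identify $(E\tens E')\tens\cL$ with $E\tens(E'\tens\cL)$ in the obvious way. Now define
\[
F(E)=\Mor_\cM(\cL^\circ,E\tens\cL^\circ).
\]
This is a Hilbert space with the scalar product $T^*T'\in\End(\cL^\circ)=\CC$, and $F$ is a $*$-functor. We use the same letter for its composition with the restriction $\cC(H)\to\cC(B)$.

\begin{proposition}\label{propF}
The maps
\[
F(E)\tens F(E')\longrightarrow F(E\tens E'),\qquad T\tens T'\longmapsto(\id_E\tens T')T
\]
make $F$ a unitary fiber functor on $\cC(B)$, and hence on $\cC(H)$. Its restriction to $\Rep\Aut_o\subset\cC(H)$ is unitarily monoidally isomorphic to the forgetful functor.
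\end{proposition}

\begin{proof}
The displayed maps are isometric, natural and associative, and $F(\I)=\CC$. By Proposition \ref{propM}, an orthonormal family $(T_k)$ in $F(E)$ is a basis if and only if $\sum_kT_kT_k^*=\id$ strongly. If $(T_k)$ and $(T'_l)$ have this property, then so does the family $(\id\tens T'_l)T_k$. Hence the maps are unitary. It follows that the images of \eqref{conj} solve the conjugate equations for the Hilbert spaces $F(E)$ and $F(\overline{E})$. This exhibits the identity of $F(E)$ as a product of two Hilbert--Schmidt operators, so $F(E)$ is finite dimensional.

Let $E$ correspond to a representation of $\Aut_o$ on a space $V$. Then $(E\tens\cL^\circ)_{i_0}=V\tens\cL^\circ_{i_0}$. Since $P_0\subset A^{\sE_o}$, both $P_0$ and $D$ act on the second factor only. So $F(E)$ consists of the maps $T_\zeta\colon\eta\mapsto\zeta\tens\eta$ with $\zeta\in V$, and $(\id\tens T_{\zeta'})T_\zeta=T_{\zeta\tens\zeta'}$.
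\end{proof}

\section{The quotient by the maximal Kac subgroup can be classical}\label{mainSect}

Tannaka--Krein duality applied to $F$ yields compact quantum groups $\GG_H$ and $\GG_B$ with representation categories $\cC(H)$ and $\cC(B)$. The restriction functor gives a Hopf $*$-homomorphism $r\colon\Pol(\GG_H)\to\Pol(\GG_B)$. By Proposition \ref{propF}, the commutative algebra $\Pol(\Aut_o)$ is a Hopf $*$-subalgebra of $\Pol(\GG_H)$.

Declare $(v,x),(w,y)\in I$ to be \emph{neighbors} if $v$ and $w$ are adjacent in $\cT$ and $x$ and $y$ agree on the intersection of their domains. This relation is symmetric and $H$-invariant. A neighbor $(w,y)$ of $(v,x)$ is determined by $w$ and by the value of $y$ on the edge from $v$ to $w$. So each point has $5\cdot4=20$ neighbors, and $H_0$ is transitive on the neighbors of $i_0$. Let $X\in\cC(H)$ be the trivial line bundle on the set of pairs of neighbors. It is irreducible and self-conjugate.

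Under $B$ the pairs of neighbors fall into two orbits, according to whether the step from $v$ to $w$ leads towards $\xi$ or away from it. Thus $X=X_+\oplus X_-$ in $\cC(B)$, with $X_\pm$ irreducible and inequivalent. The rows of $X_+$ have $4$ non-zero entries, its columns have $16$, and $X_-=\overline{X_+}$. The intrinsic dimension of an irreducible object is the product of the norms of the two vectors \eqref{conj}, so
\begin{equation}\label{dims}
d_{\cC(H)}(X)=20,\qquad d_{\cC(B)}(X_\pm)=\sqrt{4\cdot16}=8.
\end{equation}

Let $U$ be the representation of $\GG_H$ corresponding to $X$. From now on $\GG$ denotes the compact matrix quantum group for which $\Pol(\GG)\subset\Pol(\GG_H)$ is generated by the matrix elements of $U$. Let $\LL$ be its closed quantum subgroup given by $\Pol(\LL)=r(\Pol(\GG))$. Then $\Rep\GG$ and $\Rep\LL$ are the full tensor subcategories generated by $X$ in $\cC(H)$ and in $\cC(B)$.

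\begin{theorem}\label{mainThm}
The compact matrix quantum group $\GG$ is coamenable. Its fundamental representation has dimension $16$ and quantum dimension $20$, so $\GG$ is not of Kac type. Its maximal Kac subgroup $\KK$ equals $\LL$, and
\[
\C(\KK\backslash\GG)=\C(\Aut_{o,\xi}\backslash\Aut_o)\cong\C(\partial\cT).
\]
\end{theorem}

We divide the proof into three lemmas.

\begin{lemma}\label{lemL}
The quantum group $\LL$ is of Kac type and coamenable.
\end{lemma}

\begin{proof}
Let $\beta$ be a Busemann function of $\xi$ on the vertices of $\cT$. Assign to a pair $\bigl((v,x),(w,y)\bigr)$ the degree $\beta(w)-\beta(v)$. The degree is $B$-invariant, so it defines a $\ZZ$-grading of $\cC(B)$. We first show that an object $E$ of degree zero generates a tensor subcategory with finitely many irreducible objects.

For $N\geq1$ write $(v,x)\sim_N(w,y)$ if
\begin{itemize}
\item $N$ steps towards $\xi$ lead from $v$ and from $w$ to the same vertex $u$, and
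\item $x$ and $y$ agree on the edges outside the ball of radius $2N$ around $u$.
\end{itemize}
This is a $B$-invariant equivalence relation on $I$ with finite classes. The ball in the second condition contains the ball of radius $N$ around $v$. Hence each pair of degree zero belongs to $\sim_N$ for all large $N$, and we can choose $N$ so that $\sim_N$ contains the support of $E$.

Let $\Xi$ be the class of $i_0$ and let $B_\Xi$ be its setwise stabilizer in $B$. Objects supported on $\sim_N$ are determined by their restrictions to $\Xi\times\Xi$, which are $B_\Xi$-equivariant bundles. The pointwise stabilizer of $\Xi$ is profinite and has finite index in $B_\Xi$. So $B_\Xi$ acts on $\Xi$ and on $\bigoplus_{i,j\in\Xi}E_{ij}$ through a finite quotient. It acts through the same quotient on the restrictions of all tensor powers of $E\oplus\overline{E}$. A finite group acting on a finite set has only finitely many irreducible equivariant bundles, which proves our assertion.

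Consequently the degree zero part of $\Pol(\LL)$ is a union of finite dimensional Hopf $*$-subalgebras, and these are of Kac type. If $V$ is an irreducible representation of $\LL$, then $V\tens\overline{V}$ has degree zero, so $\uprho_V\tens\uprho_{\overline{V}}=\I$ (with these operators computed for $\LL$). Thus $\uprho_V$ is scalar, and $\uprho_V=\I$ by \eqref{rho}. So $\LL$ is of Kac type.

The grading defines a closed subgroup $\TT\subset\LL$, with $t\in\TT$ acting by $t^n$ in representations of degree $n$. The algebra $\Pol(\TT\backslash\LL)$ is the degree zero part of $\Pol(\LL)$. Hence $\LL$ is coamenable by Lemma \ref{coam}.
\end{proof}

We identify $\Aut_{o,\xi}\backslash\Aut_o$ with $\partial\cT$ by means of $k\mapsto k^{-1}\xi$. Let $\Pol(\partial\cT)\subset\Pol(\Aut_o)$ be the algebra of locally constant functions on this space.

\begin{lemma}\label{upper}
We have $\Pol(\LL\backslash\GG)\subset\Pol(\partial\cT)$.
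\end{lemma}

\begin{proof}
Let $E\in\Rep\GG\subset\cC(H)$ be irreducible. The $\LL$-invariant vectors in $F(E)$ are the images under $F$ of the elements of
\[
\Mor_{\cC(B)}(\I,E)=(E_{i_0i_0})^{B_0}.
\]
Suppose that this space is non-zero. An irreducible object is supported on one orbit, so $E$ is supported on the diagonal and $V=E_{i_0i_0}$ is an irreducible representation of $H_0$. The subgroup $A^{\sE_o}\subset B_0$ is normal in $H_0$ and fixes a non-zero vector, so it acts trivially on $V$. Thus $V$ is a representation of $\Aut_o$. Under the identification $F(E)=V$ of Proposition \ref{propF}, the $\LL$-invariant vectors are the $\Aut_{o,\xi}$-invariant ones. The corresponding matrix elements lie in $\Pol(\partial\cT)$.
\end{proof}

\begin{lemma}\label{lower}
The representation $U$ has dimension $16$ and quantum dimension $20$, and $\Pol(\partial\cT)\subset\Pol(\KK\backslash\GG)$.
\end{lemma}

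\begin{proof}
Since $\LL$ is of Kac type, \eqref{dims} gives $\dim F(X_\pm)=8$. So $\dim U=16$, while $\Tr\uprho_U=\Tr\uprho_U^{-1}=20$. In particular $\uprho_U$ is not scalar. Let $p_\pm\in\End_{\cC(B)}(X)$ be the projections onto $X_\pm$. By \eqref{kac} the operator $\uprho_U$ lies in $\End_\LL(U)$, which is spanned by $F(p_+)$ and $F(p_-)$. Therefore $F(p_+)$ is a spectral projection of $\uprho_U$. Applying \eqref{kac} to $\KK$ we find that
\begin{equation}\label{pplus}
F(p_+)\in\End_\KK(U).
\end{equation}

Fix $n\geq1$. Let $V_n$ be the permutation representation of $\Aut_o$ with basis $(\delta_w)$ indexed by the vertices at distance $n$ from $o$. The space $(X^{\tens2n})_{i_0i_0}$ has a basis consisting of the closed paths of length $2n$ at $i_0$ in the graph of neighbors. Send a path with midpoint $(w,y)$ to $\delta_w$ if $w$ is at distance $n$ from $o$, and to $0$ otherwise. This is an $H_0$-equivariant surjection onto $V_n$, so it defines an epimorphism $\Pi\colon X^{\tens2n}\to V_n$ in $\cC(H)$. In particular $V_n\in\Rep\GG$. The sum of all closed paths is $H_0$-invariant, so it defines a morphism $\Theta\colon\I\to X^{\tens2n}$ in $\cC(H)$.

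Consider the morphism
\[
\Pi\circ\bigl(p_+^{\tens n}\tens\id_X^{\tens n}\bigr)\circ\Theta\colon\I\longrightarrow V_n
\]
of $\cC(B)$. The middle factor keeps exactly those paths whose first $n$ steps lead towards $\xi$. So this morphism is given by a strictly positive multiple of $\delta_{o_n}$. By \eqref{pplus} its image under $F$ is an intertwiner for $\KK$. Hence $\delta_{o_n}$ is $\KK$-invariant, and the functions
\[
\Aut_o\ni k\longmapsto\langle\delta_{o_n}|k\delta_w\rangle
\]
belong to $\Pol(\KK\backslash\GG)$. Such a function is the indicator of the set of ends whose ray from $o$ passes through $w$. As $n$ and $w$ vary, these indicators span $\Pol(\partial\cT)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
Lemma \ref{lemL} gives $\LL\subset\KK$. Together with Lemmas \ref{upper} and \ref{lower} this yields
\[
\Pol(\KK\backslash\GG)\subset\Pol(\LL\backslash\GG)\subset\Pol(\partial\cT)\subset\Pol(\KK\backslash\GG),
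\]
so the three algebras coincide. In particular $\KK$ and $\LL$ have the same invariant vectors in every representation of $\GG$. By Frobenius reciprocity they have the same intertwiners, and $\KK=\LL$.

The algebra $\Pol(\partial\cT)$ is an increasing union of finite dimensional $*$-subalgebras. Its only \cst-completion is therefore $\C(\partial\cT)$, and $\GG$ is coamenable by Lemmas \ref{coam} and \ref{lemL}. The dimensions of $U$ were computed in Lemma \ref{lower}.
\end{proof}

We can now answer the two questions from the introduction.

\begin{corollary}\label{tomatsu}
For the quantum group $\GG$ of Theorem \ref{mainThm} the algebra $\C(\KK\backslash\GG)$ has continuum many characters. Moreover
\begin{enumerate}
\item the counit is the only irreducible representation of $\C(\KK\backslash\GG)$ which is the restriction of a representation of $\C(\GG)$,
\item some irreducible representation of $\C(\GG)$ has reducible restriction to $\C(\KK\backslash\GG)$.
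\end{enumerate}
\end{corollary}

\begin{proof}
The irreducible representations of $\C(\KK\backslash\GG)$ are the evaluations at points of the Cantor set $\partial\cT$. The characters of $\C(\GG)$ form a classical compact subgroup of $\GG$. This subgroup is of Kac type, so it is contained in $\KK$, and all its elements restrict to the counit on $\C(\KK\backslash\GG)$. This proves (1). Since $\GG$ is not of Kac type, $\C(\GG)$ is not commutative. So it has an irreducible representation of dimension greater than one, which proves (2).
\end{proof}

For a coamenable $\GG$, \cite[Proposition 3.14]{HHN} identifies $\C(\GG/\KK)$ with the algebra of functions on the Furstenberg--Hamana boundary of the Drinfeld double of $\GG$, and with that on the Poisson boundary $\partial_\Pi\widehat{\GG}$. The unitary antipode maps $\C(\KK\backslash\GG)$ anti-isomorphically onto $\C(\GG/\KK)$, so we obtain the following.

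\begin{corollary}
There is a coamenable compact matrix quantum group $\GG$ for which the Poisson boundary $\partial_\Pi\widehat{\GG}$ and the Furstenberg--Hamana boundary of the Drinfeld double are a classical Cantor set.
\end{corollary}

\begin{remark}
For any $m\geq2$ one can take $A=\ZZ_m\times\ZZ_m$, acting on $M_m(\CC)$ by the clock and shift matrices, and the tree of degree $m^2+1$. The proofs are unchanged. The fundamental representation then has dimension $2m^3$ and quantum dimension $m^2(m^2+1)$.
\end{remark}

\renewcommand{\thesection}{A}
\setcounter{proposition}{0}
\setcounter{equation}{0}

\section*{Appendix: A positive answer for Kac subgroups of bounded degree}

Here $\GG$ is again an arbitrary compact quantum group. The following result applies in particular when $\KK$ is a torus or the dual of any discrete group. It does not require coamenability.

\begin{proposition}
Assume that the irreducible representations of the maximal Kac subgroup $\KK$ have dimension at most $N<\infty$. Then every unital $*$-homomorphism $\sigma\colon\Pol(\KK\backslash\GG)\to M_k(\CC)$ equals $\eps(\,\cdot\,)\I$.
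\end{proposition}

\begin{proof}
For representations $U,V$ of $\GG$ and $T\in\Mor_\KK(U,V)$ the matrix $V^*(T\tens\I)U$ has entries in $\Pol(\KK\backslash\GG)$. Put
\[
\widetilde{T}=(\id\tens\sigma)\bigl(V^*(T\tens\I)U\bigr).
\]
The assignment $T\mapsto\widetilde{T}$ is linear and preserves composition and adjoints. It sends $\I_W\tens T$ to $\I_W\tens\widetilde{T}$ for every representation $W$ of $\GG$, and $\widetilde{T}=T\tens\I$ if $T$ is an intertwiner for $\GG$. It suffices to prove that $\widetilde{T}=T\tens\I$ for all $T$, since for trivial $V$ this is the assertion of the proposition.

Let $\gamma$ be an irreducible representation of $\KK$. Choose $U$ and a projection $p\in\End_\KK(U)$ whose range is equivalent to $\gamma$, and set
\[
f(\gamma)=\frac{\operatorname{rank}\widetilde{p}}{k\dim\gamma}.
\]
Any two such projections are linked by a partial isometry intertwining $\KK$, so $f$ is well defined. Decomposing $\I_W\tens p$ we get
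\[
\dim W\dim\gamma\;f(\gamma)=\sum_{\gamma'}\dim\Mor_\KK(\gamma',W\tens\gamma)\,\dim\gamma'\;f(\gamma').
\]
Thus $f(\gamma)$ is a weighted average of the values of $f$ on the components of $W\tens\gamma$. The function $kN!\,f$ takes non-negative integer values, so $f$ attains its minimum at some $\gamma$. Every irreducible representation of $\KK$ occurs in $W\tens\gamma$ for a suitable $W$. Hence $f$ is constant, equal to its value $1$ at the trivial representation. It follows that
\begin{equation}\label{A1}
\Tr\widetilde{T}=k\Tr T,\qquad T\in\End_\KK(U).
\end{equation}

In an eigenbasis of $\uprho_U$, with eigenvalues $\uprho_i$, unitarity of $\overline{U}$ gives $\sum_j\uprho_j^{-1}u_{ij}^*u_{i'j}=\delta_{ii'}\uprho_i^{-1}\I$. Consequently
\begin{equation}\label{A2}
\Tr\bigl((\uprho_U^{-1}\tens\I)\widetilde{T}\bigr)=k\Tr(\uprho_U^{-1}T),\qquad T\in\End_\KK(U).
\end{equation}
Take $T=\uprho_U^{-1}$, which is allowed by \eqref{kac}. Then \eqref{A1} for $T^2$ and \eqref{A2} for $T$ show that $\Tr\bigl((\widetilde{T}-T\tens\I)^2\bigr)=0$. So $\widetilde{T}=T\tens\I$ holds for $T=\uprho_U^{\pm1}$. It then holds on the space $\cD(U,V)$ spanned by compositions of $\GG$-intertwiners and operators of the form $\I_W\tens\uprho_{W'}^{\pm1}$.

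The spaces $\cD(U,V)$ are closed under composition and adjoints. They are also closed under tensor products, because
\[
\I_W\tens\uprho_{W'}\tens\I_{W''}=\bigl(\I_W\tens\uprho_{W'\tens W''}\bigr)\bigl(\I_{W\tens W'}\tens\uprho_{W''}^{-1}\bigr).
\]
By Tannaka--Krein duality they are the intertwiner spaces of a closed quantum subgroup of $\GG$. This subgroup is of Kac type by \eqref{kac}, so it is contained in $\KK$. Therefore $\Mor_\KK(U,V)\subset\cD(U,V)$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} Y.~Arano and S.~Vaes, \emph{$\mathrm{C}^*$-tensor categories and subfactors for totally disconnected groups}, in: Operator Algebras and Applications, Abel Symp.~12, Springer, 2016.

\bibitem{Co} Y.~Cornulier, \emph{Locally compact wreath products}, J. Aust. Math. Soc. \textbf{107} (2019).

\bibitem{EG} P.~Etingof and S.~Gelaki, \emph{A method of construction of finite-dimensional triangular semisimple Hopf algebras}, Math. Res. Lett. \textbf{5} (1998).

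\bibitem{HHN} E.~Habbestad, L.~Hataishi and S.~Neshveyev, \emph{Noncommutative Poisson boundaries and Furstenberg--Hamana boundaries of Drinfeld doubles}, J. Math. Pures Appl. \textbf{159} (2022); arXiv:2105.03175.

\bibitem{Iz} M.~Izumi, \emph{Non-commutative Poisson boundaries and compact quantum group actions}, Adv. Math. \textbf{169} (2002).

\bibitem{INT} M.~Izumi, S.~Neshveyev and L.~Tuset, \emph{Poisson boundary of the dual of $\mathrm{SU}_q(n)$}, Comm. Math. Phys. \textbf{262} (2006).

\bibitem{KKSV} M.~Kalantar, P.~Kasprzak, A.~Skalski and R.~Vergnioux, \emph{Noncommutative Furstenberg boundary}, Anal. PDE \textbf{15} (2022); arXiv:2002.09657.

\bibitem{NT} S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es~20, Soci\'et\'e Math\'ematique de France, 2013.

\bibitem{NY} S.~Neshveyev and M.~Yamashita, \emph{Poisson boundaries of monoidal categories}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017).

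\bibitem{Os} V.~Ostrik, \emph{Module categories over the Drinfeld double of a finite group}, Int. Math. Res. Not. (2003).

\bibitem{So} P.M.~So{\l}tan, \emph{Quantum Bohr compactification}, Illinois J. Math. \textbf{49} (2005).

\bibitem{SD} J.V.~Stokman and M.S.~Dijkhuizen, \emph{Quantized flag manifolds and irreducible $*$-representations}, Comm. Math. Phys. \textbf{203} (1999).

\bibitem{To1} R.~Tomatsu, \emph{A characterization of right coideals of quotient type and its application to classification of Poisson boundaries}, Comm. Math. Phys. \textbf{275} (2007).

\bibitem{To2} R.~Tomatsu, \emph{On product type actions of $G_q$}, arXiv:1302.2335.

\bibitem{VV} S.~Vaes and M.~Valvekens, \emph{Property (T) discrete quantum groups and subfactors with triangle presentations}, Adv. Math. \textbf{345} (2019).

\end{thebibliography}

\end{document}
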